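\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ee}{\mathcal{E}_{\rm e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Er}{E^{\rm ref}}
\newcommand{\Ek}{E^{(k)}}
\newcommand{\Sil}{{\rm Sil}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\supp}{{\rm supp}\,}
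\newcommand{\D}{\,{\rm d}}
\newcommand{\as}[1]{\langle #1\rangle}
\newcommand{\qedc}{\hfill$\bigtriangleup$}

\title{Silverstein extensions in the presence of killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all Silverstein extensions of an energy form or a Dirichlet form with arbitrary killing, and we compute their pointwise infimum. It follows that a maximal Silverstein extension exists if and only if the killing vanishes or the form is Silverstein unique. We also give a necessary and sufficient condition for Silverstein uniqueness and answer two questions of Schmidt.
\end{abstract}

\section*{Introduction}

The subject of this paper is the set $\Sil(E)$ of Silverstein extensions of a Dirichlet form or, more generally, of an energy form $E$ in the sense of Schmidt \cite{Sch17}. These are the closed Markovian extensions of $E$ in whose domain $D(E)$ is an order ideal. They describe how the process of $E$ can be continued after its lifetime, in the way reflected Brownian motion continues absorbed Brownian motion. Of two extensions, the larger one is the one with the larger domain and the smaller values.

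The theory goes back to Fukushima \cite{Fuk69} and Silverstein \cite{Sil74}. In \cite{Kuw02,CF12} it was stated that the reflected form is always the maximal Silverstein extension. Schmidt \cite{Sch17,Sch20} corrected this. He split $E$ into a main part $E^{(M)}$ and a killing part $\Ek$, and proved that the reflected form $\Er=E^{(M)}+\Ek$ lies above every Silverstein extension that preserves the killing \cite[Theorem~3.58]{Sch17}. Thus $\Er$ is maximal if the killing vanishes. He also found forms without a maximal Silverstein extension, and a sufficient condition for this failure when the total killing is finite \cite[Proposition~3.61]{Sch17}. The later boundary descriptions in \cite{KLSS19,KLSSW23,KLS26} concern forms without killing or extensions that leave the killing in place. As far as we know, the existence of a maximal Silverstein extension has remained undecided in general.

The {\bf first goal} of this paper is to describe $\Sil(E)$ without any condition on the killing. We attach to $E$ a boundary $\partial$ and a killing measure $k$. On bounded functions, every Silverstein extension turns out to be
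$$F(u)=E^{(M)}(u)+\int (u(x)-u(\xi))^2\D J(x,\xi)+B(u|_\partial).$$
Here $B$ is a Markovian form on the boundary, and the measure $J$ redistributes $k$ into jumps to $\partial$ and to a cemetery point. For $\sigma$-finite reference measures we determine exactly which pairs $(J,B)$ occur.

The {\bf second goal} is the optimal version of the maximality theorem. Let $\Sigma(u)$ consist of $0$ and the boundary values of $u$. For every energy form and every $u\in D(E^{(M)})$ we prove
$$\inf_{F\in\Sil(E)}F(u)=E^{(M)}(u)+\Ek\big(\dist(u,\Sigma(u))\big).$$
The same formula holds for Dirichlet forms. Without killing it reduces to Schmidt's theorem.

The {\bf third goal} is to settle existence and uniqueness. We show that a maximal Silverstein extension exists if and only if the killing vanishes or the form is Silverstein unique. An energy form $E$ is Silverstein unique if and only if $1\in D(E)$. A Dirichlet form $\E$ is Silverstein unique if and only if $(u-1)_+\in D(\E)$ for all bounded $u\in D(\E^{(M)})$. For instance, the harmonic oscillator on $\IR^d$, $d\geq2$, has no maximal Silverstein extension, although it is essentially self-adjoint. We also answer Questions~6 and~8 of \cite[Section~5.3]{Sch17}, both affirmatively.

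Section~\ref{sec:boundary} collects the facts that we take from \cite{Sch17} and introduces $\partial$ and $k$. Section~\ref{sec:rep} contains the description of $\Sil(E)$, see Theorems~\ref{thm:rep} and~\ref{thm:closable}. The infimum is computed in Section~\ref{sec:inf}, see Theorem~\ref{thm:inf}. Section~\ref{sec:max} treats uniqueness, see Theorems~\ref{thm:uniqueE} and~\ref{thm:uniqueD}, maximal extensions of forms, see Theorem~\ref{thm:max}, and maximal extensions of operators, see Theorem~\ref{thm:operator}. More detailed comparisons with earlier work are given in the remarks after the theorems.

\section{Energy forms and their boundary}\label{sec:boundary}

This section fixes the notation and states the results of \cite{Sch17} on which we rely. We then realize the killing part as a measure on a compactification.

\subsection{Generalities}

Let $(X,m)$ be a localizable measure space, for example a $\sigma$-finite one, with $m\neq0$. All functions are real, and $L^0(m)$ carries the topology of local convergence in measure. A quadratic form $q$ takes values in $[0,\infty]$. Its domain is $D(q)=\{q<\infty\}$, and the induced bilinear form is also called $q$. We write $q\sqsubseteq q'$ if $q'(u)\leq q(u)$ for all $u$. As in \cite{Sch17}, \emph{maximal} means greatest with respect to this order.

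A \emph{normal contraction} is a $1$-Lipschitz map $C:\IR\to\IR$ with $C(0)=0$. A form $q$ is \emph{Markovian} if $q(C\circ u)\leq q(u)$ for all such $C$ and all $u$. An \emph{energy form} is a lower semicontinuous Markovian quadratic form on $L^0(m)$. A \emph{Dirichlet form} is such a form on $L^2(m)$; its domain need not be dense. A form is \emph{Silverstein unique} if it has no Silverstein extension other than itself. For $s>0$ we put $u^{(s)}=(u\wedge s)\vee(-s)$.

We use the following facts from \cite{Sch17}, in which $F$ is an energy form.
\begin{itemize}
\item[(E1)] The closure of a closable Markovian form on $L^0(m)$ is an energy form (Theorem~2.2).
\item[(E2)] $D(F)$ is stable under Lipschitz maps $\IR^r\to\IR$ that vanish at $0$, and $F(uw)^{1/2}\leq\|u\|_\infty F(w)^{1/2}+\|w\|_\infty F(u)^{1/2}$. For $u\in D(F)$, both $u^{(n)}$ and $u-u^{(1/n)}$ converge to $u$ in the seminorm $F^{1/2}$ (Theorems~2.20 and~2.22, Proposition~2.24).
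\item[(E3)] An $F$-bounded net that converges in $L^0(m)$ converges $F$-weakly to the same limit (Lemma~1.45).
\item[(E4)] For nonnegative $f,g\in D(F)$, the form $T=F$ satisfies (Lemmas~2.15 and~2.16)
\begin{itemize}
\item[(N)] $T(f,g)\leq0$ if $fg=0$,
\item[(P)] $T(f,g)\geq0$ if $f\leq1$ and $fg=g$.
\end{itemize}
\item[(E5)] A Dirichlet form $\E$ is closable on $L^0(m)$, and its closure $\Ee$ restricts to $\E$ on $L^2(m)$. The Silverstein extensions of $\E$ are exactly the $L^2$-restrictions of those of $\Ee$ (Theorems~1.59 and~3.9, Propositions~1.62 and~3.7).
\end{itemize}
If $u_n$ are normal contractions of $u$ and $u_n\to u$ in $L^0(m)$, then $F(u_n)\to F(u)$ by lower semicontinuity. In particular, energy forms can be compared on bounded functions.

From now on $E$ is a fixed energy form, and $I_E=\{\varphi\in D(E)\mid0\leq\varphi\leq1\}$ is directed by the pointwise order. We need two further facts from \cite{Sch17}.
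\begin{itemize}
\item[(E6)] There are energy forms $E_\varphi$, $\varphi\in I_E$, whose values increase with $\varphi$, such that a bounded $u$ lies in $D(E_\varphi)$ if and only if $\varphi u\in D(E)$. For such $u,w$,
$$E_\varphi(u,w)=E(\varphi u,\varphi w)-E(\varphi uw,\varphi).$$
The \emph{main part} $Q:=E^{(M)}:=\sup_\varphi E_\varphi$ is an energy form with $Q(1)=0$, and $F\sqsubseteq Q$ for all $F\in\Sil(E)$ (Lemmas~3.41, 3.44, 3.46 and~3.57).
\item[(E7)] On $D(E)$ the \emph{killing part} is $\Ek=E-Q$. The number $\Ek(f,g)$ depends only on $fg$ and is nonnegative if $fg\geq0$. For $u\in D(Q)$ one sets $\Ek(u)=\sup\{\Ek(f)\mid f\in D(E),\,|f|\leq|u|\}$. Then $\Er=Q+\Ek$ belongs to $\Sil(E)$ (Lemma~3.47, Theorem~3.52).
\end{itemize}
For a Dirichlet form $\E$, all objects below refer to $E=\Ee$, and $\E^{(M)}$, $\E^{(k)}$, $\E^{\rm ref}$ are the restrictions to $L^2(m)$.

The following observation is the source of all our non-existence results.

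\begin{lemma}\label{lem:cross}
Let $q_1\sqsubseteq q_2$ be quadratic forms that both extend a form $q$. Then $q_1(u,f)=q_2(u,f)$ for all $u\in D(q_1)$ and $f\in D(q)$.
\end{lemma}
\begin{proof}
On $D(q_1)$ the form $q_1-q_2$ is nonnegative, and it vanishes at $f$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The boundary and the killing measure}

Let $\cA=D(Q)\cap L^\infty(m)$ and $\cI=D(E)\cap L^\infty(m)$. By (E2) and (E6), $\cA$ is a unital algebra that is stable under Lipschitz maps, and $\cI$ is an ideal in $\cA$. By Gelfand theory, the uniform closure of $\cA$ is $C(K)$ for a compact Hausdorff space $K$. The identification respects the order and composition with continuous functions, and we use it tacitly.

An unbounded $u\in D(Q)$ is identified with the continuous function $\lim_nu^{(n)}:K\to[-\infty,\infty]$. Suppose that $w=\Phi(u_1,\dots,u_r)$ holds $m$-a.e., with $w,u_j\in D(Q)$ and $\Phi$ continuous. Then this identity holds at each point of $K$ where all $u_j$ are finite. Indeed, with $\chi=\prod_j(n-|u_j^{(n)}|)$ we have $\chi w^{(l)}=\chi\,\Phi(u_1^{(n)},\dots,u_r^{(n)})$ in $C(K)$ for all large $l$.

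\begin{definition}[Boundary and boundary values]
The \emph{boundary} of $E$ is the compact set $\partial=\{\xi\in K\mid f(\xi)=0\text{ for all }f\in\cI\}$. We put $U=K\setminus\partial$ and $\cA_c=\cA\cap C_c(U)$. For $u\in D(Q)$ we define the closed set
$$\Sigma(u)=\{0\}\cup(u(\partial)\cap\IR).$$
\end{definition}

Let $I_c=\{\varphi\in\cA_c\mid0\leq\varphi\leq1\}$. Since $\cA$ is dense in $C(K)$ and stable under truncation, each compact $L\subseteq U$ admits $\varphi\in I_c$ with $\varphi=1$ on $L$. By compactness there is also $f\in\cI$ with $f=1$ on $L$. The ideal property therefore gives $\cA_c\subseteq\cI$. It follows that $\Sigma(u)$ can be described without $K$: a number $t\neq0$ lies in $\Sigma(u)$ if and only if $(\varepsilon-|u-t|)_+\notin D(E)$ for all $\varepsilon>0$.

Radon measures are taken to be inner regular on all Borel sets. We use the theorems of M.~Riesz and F.~Riesz in the following form. If $Z$ is locally compact and a subspace of $C_c(Z)$ contains a majorant of every element of $C_c(Z)$, then each positive functional on this subspace is integration against a Radon measure.

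\begin{lemma}[Killing measure]\label{lem:k}
There is a unique Radon measure $k$ on $U$ such that $\Ek(u)=\int u^2\D k$ for all $u\in D(Q)$. Moreover:
\begin{itemize}
\item[(a)] $D(E)=\{u\in D(Q)\mid u|_\partial=0,\ \int u^2\D k<\infty\}$. This space is an order ideal in $D(Q)$, and $\cA_c$ is $E$-dense in it.
\item[(b)] An energy form $F$ that extends $E$ lies in $\Sil(E)$ if and only if $D(F)\subseteq D(Q)$. In this case, each $u\in D(F)$ with $u|_\partial=0$ belongs to $D(E)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $f\in\cA_c$ choose $\varphi\in I_c$ with $\varphi f=f$. By (E7), $f\mapsto\Ek(f,\varphi)$ is a well-defined positive functional on $\cA_c$, so it is given by a Radon measure $k$. This measure is unique, because each function in $C_c(U)$ is a uniform limit of functions in $\cA_c$ with supports in a fixed compact set. For $f\in\cA_c$ we have $\Ek(f)=\Ek(f^2,\varphi)=\int f^2\D k$.

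Let $u\in D(Q)$ vanish on $\partial$. The functions $u_n=(u-u^{(1/n)})^{(n)}$ are normal contractions of $u$, belong to $\cA_c$ and converge to $u$, and $|u_n|$ increases to $|u|$. So every energy form $F$ that extends $E$ satisfies
$$F(u)=\lim_nE(u_n)=Q(u)+\int u^2\D k.$$
This gives (a), where the density follows from (E2). Together with (E6), it also gives (b). Finally, for $u\in D(Q)$ the supremum defining $\Ek(u)$ is at most $\int u^2\D k$. The functions $\varphi u^{(n)}$, $\varphi\in I_c$, show that equality holds.
\end{proof}

We say that the killing \emph{vanishes} if $k=0$, that is, if $\Ek=0$ on $D(E)$.

\begin{lemma}\label{lem:conv}
Each $u\in D(Q)$ is finite $k$-a.e. If a $Q$-bounded net converges to $u$ in $L^0(m)$, then it converges to $u$ in $k$-measure on each compact subset of $U$.
\end{lemma}
\begin{proof}
Let $(u_i)$ be $Q$-bounded with $u_i\to0$, and let $\varphi\in I_c$. The functions $f_i=\varphi\cdot(|u_i|\wedge1)$ tend to $0$ and are $E$-bounded by (E2) and Lemma~\ref{lem:k}. By (E3),
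$$\int\varphi^2(|u_i|\wedge1)\D k=E(f_i,\varphi)-Q(f_i,\varphi)\to0.$$
Applied to the sequence $(u/n)$, this proves the first assertion. Applied to differences, it proves the second.
\end{proof}

\begin{remark}
Gelfand boundaries of this kind are used in \cite{KLSS19,KLSSW23}. It matters here that $K$ is built from the main part and not from $\Er$. In this way $\partial$ also contains points near which the killing is infinite. The reflected form does not see these points.
\end{remark}

\section{Boundary representation of Silverstein extensions}\label{sec:rep}

We first show that each Silverstein extension is given by a jump measure and a boundary form, and we express the order on $\Sil(E)$ in these terms. Afterwards we decide which data occur.

\subsection{The representation}

Let $Y=\partial\cup\{\Delta\}$, where $\Delta$ is an additional isolated point. For $u\in\cA$ let $\gamma u\in C(Y)$ be equal to $u$ on $\partial$ and to $0$ at $\Delta$. We write $(f\otimes\phi)(x,\xi)=f(x)\phi(\xi)$.

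\begin{definition}[Boundary datum]
Let $J$ be a Radon measure on $U\times Y$ with first marginal $k$, and let $B$ be a Markovian quadratic form on $C(Y)$. Put
$$F_{J,B}(u)=Q(u)+\int(u(x)-\gamma u(\xi))^2\D J(x,\xi)+B(\gamma u)\quad\text{for }u\in\cA,$$
and $F_{J,B}=\infty$ on $L^0(m)\setminus\cA$. We call $(J,B)$ a \emph{boundary datum} if $D(B)=\gamma(D(F_{J,B}))$. It \emph{represents} an energy form $F$ if $F=F_{J,B}$ on $L^\infty(m)$.
\end{definition}

By polarization, all $u\in D(F_{J,B})$ and $f\in\cI\cap L^1(k)$ satisfy
\begin{equation}\label{eq:green}
F_{J,B}(u,f)=Q(u,f)+\int uf\D k-\int f\otimes\gamma u\D J.
\end{equation}

\begin{theorem}[Boundary representation]\label{thm:rep}
\begin{itemize}
\item[(a)] Every $F\in\Sil(E)$ is represented by a boundary datum. Conversely, if $(J,B)$ is a boundary datum and $F_{J,B}$ is closable on $L^0(m)$, then its closure belongs to $\Sil(E)$.
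\item[(b)] Let $(J_i,B_i)$ represent $F_i\in\Sil(E)$, $i=1,2$. Then $F_1\sqsubseteq F_2$ if and only if $B_1\sqsubseteq B_2$ and
$$\int f\otimes\phi\D J_1=\int f\otimes\phi\D J_2\quad\text{for all }f\in\cA_c,\ \phi\in D(B_1).$$
\end{itemize}
\end{theorem}

The proof cuts functions into layers. For a bounded $u$, a number $\delta>0$ and $j\in\mathbb Z$, the \emph{layers} of $u$ are $u_j=\int_0^u1_{(j\delta,(j+1)\delta)}(s)\D s$. Only finitely many are nonzero, and their sum is $u$.

\begin{lemma}\label{lem:layers}
Let $\cF\subseteq L^\infty(m)$ be a subspace that is stable under normal contractions. Let $T$ be a symmetric bilinear form on $\cF$ with the properties {\rm(N)} and {\rm(P)}. Then the layers of $u\in\cF$ satisfy $T(u_i,u_j)\geq0$ for $i\neq j$.
\end{lemma}
\begin{proof}
For $0\leq i<j$ apply (P) to $u_i/\delta$ and $u_j$. For $j<i<0$ apply (P) to $-u_i/\delta$ and $-u_j$. For $i<0\leq j$ apply (N) to $-u_i$ and $u_j$.
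\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
(a): The form $F_{J,B}$ is Markovian, agrees with $E$ on $\cI$, and is pointwise at least $Q$. So its closure, if it exists, is an energy form that extends $E$ and has its domain in $D(Q)$. By Lemma~\ref{lem:k} it lies in $\Sil(E)$.

Now let $F\in\Sil(E)$ and $\cF=D(F)\cap L^\infty(m)$. On $\cF$ we consider the nonnegative form $R=F-Q$. For $f,g\in\cI$ it satisfies $R(f,g)=\int fg\D k$.

\emph{Claim 1:} $R$ has the properties (N) and (P).

\emph{Proof of Claim 1.} Let $f,g\in\cF$ be nonnegative and let $\varphi\in I_E$. Since $F$ extends $E$, we have $E_\varphi(f,g)=F(\varphi f,\varphi g)-F(\varphi fg,\varphi)$. If $fg=0$, then (E4) gives
$$F(f,g)-E_\varphi(f,g)=F((1-\varphi)f,g)+F(\varphi f,(1-\varphi)g)\leq0.$$
If $f\leq1$ and $fg=g$, then (E4) gives
$$F(f,g)-E_\varphi(f,g)=F(f,(1-\varphi)g)+F(f+\varphi(1-f),\varphi g)\geq0.$$
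Take the limit along $I_E$.\qedc

\emph{Claim 2:} There is a Radon measure $J$ on $U\times Y$ with first marginal $k$ such that
\begin{equation}\label{eq:R}
R(f,u)=\int f(x)(u(x)-\gamma u(\xi))\D J\quad\text{for all }f\in\cA_c,\ u\in\cF.
\end{equation}

\emph{Proof of Claim 2.} If $u\in\cF$ and $\gamma u=0$, then $u\in\cI$ by Lemma~\ref{lem:k}(b). Hence
$$\Lambda(f,\gamma u)=\int fu\D k-R(f,u)$$
defines a bilinear form on $\cA_c\times\gamma(\cF)$. Let $f\geq0$ and let $\phi\in\gamma(\cF)$ satisfy $0\leq\phi\leq1$. Choose $u\in\cF$ with $0\leq u\leq1$ and $\gamma u=\phi$, and choose $\varphi\in I_c$ with $\varphi f=f$. Both $(1-\varphi)u$ and $u+\varphi(1-u)$ have boundary values $\phi$. So Claim~1 yields
$$\Lambda(f,\phi)=-R(f,(1-\varphi)u)\geq0,\qquad\Lambda(f,\phi)=\int f\D k-R(f,u+\varphi(1-u))\leq\int f\D k.$$
Extend $\Lambda$ to the direct sum $\cB=\gamma(\cF)\oplus\IR1_Y$ by $\Lambda(f,1_Y)=\int f\D k$. If $\phi\in\gamma(\cF)$ and $\phi+c1_Y\geq0$, then $c\geq0$ and $\phi_-\leq c$. Hence $\Lambda(f,\phi)\geq-c\int f\D k$ for $f\geq0$. Thus $\Lambda$ is nonnegative on pairs of nonnegative functions. In particular, $|\Lambda(f,\phi)|\leq\|\phi\|_\infty\int|f|\D k$ on $\cA_c\times\cB$.

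Suppose that $h=\sum_{j=1}^rf_j\otimes\phi_j\geq0$, where $f_j\in\cA_c$ and $\phi_j\in\cB$, and let $\varepsilon>0$. The space $\cB$ is stable under Lipschitz maps. Composing $(\phi_1,\dots,\phi_r)$ with a fine Lipschitz partition of unity on $\IR^r$, we find finitely many nonnegative $\chi_i\in\cB$ and points $\xi_i\in Y$ with $|\phi_j-\sum_i\phi_j(\xi_i)\chi_i|\leq\varepsilon$ for all $j$. Therefore
$$\sum_j\Lambda(f_j,\phi_j)\geq\sum_i\Lambda(h(\cdot,\xi_i),\chi_i)-\varepsilon\sum_j\int|f_j|\D k\geq-\varepsilon\sum_j\int|f_j|\D k.$$
So $\Lambda$ induces a positive functional on $\cA_c\otimes\cB$. This space contains a majorant of each function in $C_c(U\times Y)$, so the functional is given by a Radon measure $J$. Taking $\phi=1_Y$ shows that the first marginal is $k$.\qedc

\emph{Claim 3:} The form $T(u)=R(u)-\int(u(x)-\gamma u(\xi))^2\D J$ is finite and nonnegative on $\cF$, and it has the properties (N) and (P).

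\emph{Proof of Claim 3.} For $\varphi\in I_c$ let $R^\varphi(u)=\int\varphi(x)(u(x)-\gamma u(\xi))^2\D J$ and $T_\varphi=R-R^\varphi$. By \eqref{eq:R},
$$R^\varphi(u,w)=R(\varphi u,w)+R(u,\varphi w)-R(\varphi,uw).$$
Let $f,g\in\cF$ be nonnegative. If $fg=0$, then
$$T_\varphi(f,g)=R((1-\varphi)f,(1-\varphi)g)-R(\varphi f,\varphi g).$$
If $f\leq1$ and $fg=g$, then
$$T_\varphi(f,g)=R(f+\varphi(1-f),(1-\varphi)g)+R(\varphi(1-f),\varphi g).$$
In both cases the last term is the $k$-integral of the zero function. So $T_\varphi$ inherits (N) and (P) from $R$.

For $u\in\cF$ with layers $u_j$, Lemma~\ref{lem:layers} and the nonnegativity of $R$ give
$$T_\varphi(u)\geq\sum_jT_\varphi(u_j)\geq-\sum_jR^\varphi(u_j)\geq-\delta\int\varphi(x)|u(x)-\gamma u(\xi)|\D J.$$
The last integral is finite, so letting $\delta\to0$ shows $T_\varphi(u)\geq0$. Now take the limit along $I_c$.\qedc

The form $T$ vanishes on $\cI$. By the Cauchy--Schwarz inequality, $T(u)$ depends only on $\gamma u$. We put $B(\gamma u)=T(u)$ for $u\in\cF$, and $B=\infty$ outside $\gamma(\cF)$.

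To see that $B$ is Markovian, let $C$ be a normal contraction and let $C_\delta$ be its linear interpolation on $\delta\mathbb Z$. Then $C_\delta\circ u=\sum_ja_ju_j$ with $|a_j|\leq1$. All numbers $T(u_i,u_j)$ are nonnegative, so $T(C_\delta\circ u)\leq T(u)$. By (E3), $C_\delta\circ u\to C\circ u$ holds $F$-weakly as $\delta\to0$. Hence suitable convex combinations converge in the seminorm $F^{1/2}$. As $T$ is convex and $T(w)\leq F(w)$ for all $w\in\cF$, we obtain $T(C\circ u)\leq T(u)$.

By construction $F=F_{J,B}$ on $\cF$. If $u\in D(F_{J,B})$, choose $w\in\cF$ with $\gamma w=\gamma u$. Then $u-w$ vanishes on $\partial$ and lies in $L^2(k)$. So $u-w\in\cI$ and $u\in\cF$. Thus $(J,B)$ represents $F$.

(b): If $F_1\sqsubseteq F_2$, then Lemma~\ref{lem:cross} and \eqref{eq:green} give the identity for $J_1$ and $J_2$. So we may assume this identity in both directions of the proof. Let $u\in D(F_1)\cap L^\infty(m)$. Since $D(B_1)$ is an algebra, expanding the square shows that $\varphi(x)(u(x)-\gamma u(\xi))^2$ has the same integral under $J_1$ and $J_2$ for each $\varphi\in I_c$. The same then holds without the factor $\varphi$. Hence $F_2(u)\leq F_1(u)$ if and only if $B_2(\gamma u)\leq B_1(\gamma u)$.
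\end{proof}

\begin{remark}
\begin{itemize}
\item By (b), $F$ determines $B$, and it determines $J$ on the functions $f\otimes\phi$ with $\phi\in D(B)$.
\item For regular Dirichlet spaces, Silverstein's structure theorems \cite[Sections~15 and~20]{Sil74} describe extensions by probabilistic means; see also \cite{CFY06} and \cite[Chapter~7]{CF12}. We claim no novelty for the shape of the formula in that setting, and we have not compared the parametrizations in detail. The theorem above needs no regularity, topology or $\sigma$-finiteness.
\item Li and Ying \cite{LY24} treat the opposite passage, from a given form to the forms it dominates. The computation for (N) in Claim~1 occurs in \cite[Section~2]{KLSSW23}. Obtaining measures from sign conditions is a classical idea, see \cite{All75}.
\end{itemize}
\end{remark}

\subsection{Which boundary data occur}

In this subsection only, $m$ is $\sigma$-finite. We reduce the closability of $F_{J,B}$ to a condition on the boundary.

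Fix a probability measure $\nu$ equivalent to $m$, so that $L^0(\nu)=L^0(m)$. We write $\as{\cdot,\cdot}$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\nu)$, and put $F^\nu=F+\|\cdot\|^2$ for any form $F$. The space $\cH=D(E)\cap L^2(\nu)$ is a Hilbert space under $E^\nu$, and $\cI$ is dense in it. For $v\in L^\infty(m)$ define $Gv\in\cH$ by $E^\nu(Gv,f)=\as{v,f}$ for all $f\in\cH$. This is the resolvent of a Dirichlet form on $L^2(\nu)$. Hence $e=G1$ satisfies $0\leq e\leq1$, and $|Gv|\leq\|v\|_\infty e$.

\begin{lemma}[Harmonic measure]\label{lem:harm}
The function $e$ is $k$-integrable and strictly positive $k$-a.e. For each $v\in L^\infty(m)$ there is a signed Radon measure $\mu_v$ on $\partial$ with
\begin{equation}\label{eq:mu}
\int u\D\mu_v=\as{u,v-Gv}-Q(u,Gv)-\int u\,Gv\D k\quad\text{for all }u\in\cA.
\end{equation}
The measure $\mu:=\mu_1$ is nonnegative, and $|\mu_v|\leq\|v\|_\infty\mu$.
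\end{lemma}
\begin{proof}
Let $u,v\geq0$ and put $f=Gv$. Let $u_n=u\wedge nf\in\cI$ and $w_n=u-u_n=(u-nf)_+$. Property (N) gives $Q(u-nf,w_n)\geq Q(w_n)$, and so
$$nQ(f,w_n)\leq Q(u,w_n)-Q(w_n)\leq Q(u)/4.$$
Combining this with $E^\nu(f,u_n)=\as{v,u_n}\leq\as{v,u}$, we get
$$Q(f,u)+\as{f,u_n}+\int fu_n\D k\leq\as{v,u}+\frac{Q(u)}{4n}.$$
By monotone convergence, $Gv\in L^1(k)$ and the right-hand side of \eqref{eq:mu} is nonnegative. So it defines a measure on $K$. It vanishes for $u\in\cA_c$ by the definition of $G$, so the measure is carried by $\partial$. Linearity in $v$ gives the general case and the bound.

The range of $G$ is dense in $\cH$, and its elements vanish on $\{e=0\}$. Hence all functions in $\cH$, in particular those in $I_c$, vanish $k$-a.e.\ on $\{e=0\}$. So $k(U\cap\{e=0\})=0$.
\end{proof}

For a boundary datum $(J,B)$ we define a finite measure on $\partial$ and the \emph{trace form} on $D(B)$ by
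$$\mu_J(A)=\mu(A)+\int_{U\times A}e(x)\D J,\qquad q(\phi)=\inf\{F_{J,B}^\nu(u)\mid u\in\cA,\ \gamma u=\phi\}.$$
Note that $q$ is the sum of $B$ and a form that depends only on $E$, $\nu$ and $J$. We call $\phi\in L^1(\mu_J)$, extended by $0$ to $\Delta$, \emph{singular} if $\phi=0$ holds $\mu$-a.e.\ and $\int\phi(\xi)^2\D J<\infty$. The integral is well defined because $e>0$ holds $k$-a.e.

\begin{theorem}[Closable boundary data]\label{thm:closable}
Let $m$ be $\sigma$-finite and let $(J,B)$ be a boundary datum. The following are equivalent.
\begin{itemize}
\item[(i)] $F_{J,B}$ is closable on $L^0(m)$.
\item[(ii)] The form $q$ is closable on $L^1(\mu_J)$, and the domain of its closure contains no nonzero singular function. That is, $q(\phi_n)\to0$ for every $q$-Cauchy sequence $(\phi_n)$ with a singular limit in $L^1(\mu_J)$.
\end{itemize}
Thus $\Sil(E)$ consists exactly of the closures of the forms $F_{J,B}$ that satisfy {\rm(ii)}.
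\end{theorem}
\begin{proof}
Write $F=F_{J,B}$. For $u\in D(F)$ define $Pu\in\cH$ by $E^\nu(Pu,f)=F^\nu(u,f)$ for all $f\in\cI$. The functions in $D(F)$ with boundary values $\gamma u$ form the set $u+\cI$. Minimizing over this set gives
\begin{equation}\label{eq:split}
F^\nu(u)=q(\gamma u)+E^\nu(Pu).
\end{equation}
For $v\in L^\infty(m)$ we have $\as{Pu,v}=F^\nu(u,Gv)$. So \eqref{eq:green} and \eqref{eq:mu} yield
\begin{equation}\label{eq:poisson}
\as{u-Pu,v}=\int\gamma u\D\mu_v+\int Gv\otimes\gamma u\D J.
\end{equation}
This identity implies
\begin{equation}\label{eq:bounds}
\|u-Pu\|_{L^1(\nu)}\leq\|\gamma u\|_{L^1(\mu_J)}\leq2q(\gamma u)^{1/2}.
\end{equation}
For the second inequality, apply \eqref{eq:poisson} to $|u|$ and $v=1$, bound the left-hand side by $2F^\nu(u)^{1/2}$, and take the infimum over $u+\cI$. In particular, $\gamma u=0$ $\mu_J$-a.e.\ forces $u=Pu$ and hence $\gamma u=0$. So $q$ is a well-defined form on $L^1(\mu_J)$.

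(i) $\Rightarrow$ (ii): Let $\bar F$ be the closure of $F$, and let $(\phi_n)$ be $q$-Cauchy with singular limit $\phi$. Since $\cI$ is dense in $\cH$, we can choose $u_n\in D(F)$ with $\gamma u_n=\phi_n$ and $E^\nu(Pu_n)\to0$. By \eqref{eq:split}, $(u_n)$ converges in the Hilbert space $(D(\bar F^\nu),\bar F^\nu)$. Its limit $u$ is orthogonal to $\cH$.

Since $\int\phi(\xi)^2\D J<\infty$, the functional $f\mapsto\int f\otimes\phi\D J$ is continuous on $\cH$. Let $g\in\cH$ represent it. As $\phi=0$ $\mu$-a.e., passing to the limit in \eqref{eq:poisson} gives
$$\as{u,v}=\int Gv\otimes\phi\D J=E^\nu(g,Gv)=\as{g,v}\quad\text{for all }v\in L^\infty(m).$$
So $u=g$ lies in $\cH$, and therefore $u=0$. Thus $q(\phi_n)\leq F^\nu(u_n)\to0$.

(ii) $\Rightarrow$ (i): It suffices to show that $F$ is closable on $L^2(\nu)$. Its closure is then a Dirichlet form, to which (E5) applies. So let $(u_n)$ be $F^\nu$-Cauchy with $\|u_n\|\to0$. By \eqref{eq:split} and \eqref{eq:bounds}, the sequence $\phi_n=\gamma u_n$ is $q$-Cauchy and has a limit $\phi$ in $L^1(\mu_J)$.

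We show that $\phi$ is singular. By \eqref{eq:mu} and (E3),
$$\int|\phi_n|\D\mu\leq\as{|u_n|,1}-Q(|u_n|,e)\to0.$$
Let $L\subseteq\{e>0\}$ be compact. By Lemma~\ref{lem:conv}, $u_n(x)-\phi_n(\xi)\to-\phi(\xi)$ in $J$-measure on $L\times Y$. Fatou's lemma gives $\int_{L\times Y}\phi(\xi)^2\D J\leq\sup_nF(u_n)$. Since $e>0$ holds $k$-a.e.\ and $J$ is inner regular, $\phi$ is singular.

Now (ii) yields $q(\phi_n)\to0$. By \eqref{eq:bounds}, $Pu_n\to0$ in $L^1(\nu)$. This sequence is Cauchy in $\cH$, so $E^\nu(Pu_n)\to0$. By \eqref{eq:split}, $F^\nu(u_n)\to0$.
\end{proof}

\begin{remark}
If $J$ is carried by $U\times\{\Delta\}$, then $\mu_J=\mu$ and only $0$ is singular. In this case (ii) is the familiar requirement that the trace form be closable with respect to harmonic measure. The method of trace forms is taken from \cite{Fuk69,KLSS19}. The condition on singular functions is the additional feature caused by jumps to the boundary.
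\end{remark}

\section{The infimum of all Silverstein extensions}\label{sec:inf}

The representation shows that killing at $x$ can at best be traded for a jump to the boundary value closest to $u(x)$. In this section we prove that the resulting bound is sharp. The next proposition constructs an extension for any prescribed assignment of boundary values.

\begin{proposition}\label{prop:construct}
Let $g\in D(Q)$, let $\pi:U\to\Sigma(g)$ be a Borel function with $\int(g-\pi)^2\D k<\infty$, and let $\varepsilon>0$. Then there are $F\in\Sil(E)$ and $\eta\in[0,\varepsilon]$ such that
$$F(g+f)=Q(g+f)+\int(g+f-\pi)^2\D k+\eta\quad\text{for all }f\in D(E).$$
In particular, $F(g,f)=Q(g,f)+\int(g-\pi)f\D k$ for all $f\in D(E)$.
\end{proposition}
\begin{proof}
For a locally absolutely continuous $\theta:\IR\to\IR$ with $\theta(0)=0$ put
$$N(\theta)=\int_\IR\frac{\theta'(t)^2}{1+t^2}\D t+Q(\theta\circ g)+\int(\theta\circ g-\theta\circ\pi)^2\D k,$$
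and let $\cV=\{N<\infty\}$. The form $N$ is Markovian, and ${\rm id}\in\cV$. Let $\tau=\varepsilon/N({\rm id})$. We call $\theta\in\cV$ \emph{admissible} for $w\in L^0(m)$ if $w-\theta\circ g\in D(E)$; this forces $w\in D(Q)$. Define
$$F(w)=\inf\Big\{Q(w)+\int(w-\theta\circ\pi)^2\D k+\tau N(\theta)\ \Big|\ \theta\text{ admissible for }w\Big\},$$
with $\inf\emptyset=\infty$. This is the infimum of a quadratic form over the fibres of a linear map, so it is a quadratic form.

Let $\theta$ be admissible for $w$ and let $C$ be a normal contraction. The function $C\circ w-C\circ\theta\circ g$ lies in $D(Q)$, and its modulus is at most $|w-\theta\circ g|$. By Lemma~\ref{lem:k}(a), $C\circ\theta$ is admissible for $C\circ w$. Hence $F$ is Markovian.

\emph{Claim:} $F$ is lower semicontinuous.

\emph{Proof of the claim.} Let $w_i\to w$ in $L^0(m)$ with $F(w_i)<c<\infty$ for all $i$. We have to show $F(w)\leq c$. Choose $\theta_i$ admissible for $w_i$ such that the expression in the infimum is less than $c$. By the Arzel\`a--Ascoli theorem, the sublevel sets of the first term of $N$ are compact with respect to locally uniform convergence. So we may assume that $\theta_i\to\theta$ locally uniformly, and this term is lower semicontinuous along the net.

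We have $\theta_i\circ g\to\theta\circ g$ in $L^0(m)$. By Lemma~\ref{lem:conv}, the nets $(w_i)$, $(\theta_i\circ g)$ and $(\theta_i\circ\pi)$ converge to $w$, $\theta\circ g$ and $\theta\circ\pi$ in $k$-measure on compact sets. The lower semicontinuity of $Q$ and Fatou's lemma therefore give
$$Q(w)+\int(w-\theta\circ\pi)^2\D k+\tau N(\theta)\leq c.$$
By the triangle inequality, $w_i-\theta_i\circ g$ is bounded both with respect to $Q$ and in $L^2(k)$. So it is $E$-bounded, and its limit $w-\theta\circ g$ lies in $D(E)$. Thus $\theta$ is admissible for $w$.\qedc

If $\theta\in\cV$ and $\theta\circ g\in D(E)$, then $\theta\circ g$ vanishes on $\partial$. Hence $\theta=0$ on $\Sigma(g)$, and so $\theta\circ\pi=0$. This observation has two consequences.

First, let $f\in D(E)$. Every $\theta$ admissible for $f$ has $\theta\circ\pi=0$, and $\theta=0$ is admissible. So $F(f)=E(f)$. As $D(F)\subseteq D(Q)$, we obtain $F\in\Sil(E)$.

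Second, the functions admissible for $g+f$ do not depend on $f\in D(E)$. They include ${\rm id}$, and they all satisfy $\theta\circ\pi=\pi$. This gives the formula, where $\eta$ is the infimum of $\tau N$ over these functions.
\end{proof}

\begin{theorem}[Infimum of the Silverstein extensions]\label{thm:inf}
Let $E$ be an energy form. For every $u\in D(E^{(M)})$,
$$\inf_{F\in\Sil(E)}F(u)=E^{(M)}(u)+\Ek\big(\dist(u,\Sigma(u))\big),$$
and for all other $u$ the infimum is infinite. The same statement holds for every Dirichlet form $\E$, with $u\in L^2(m)$ and the infimum taken over its Silverstein extensions on $L^2(m)$.
\end{theorem}
\begin{proof}
The assertion for $u\notin D(Q)$ is part of (E6). Let $u\in D(Q)$. Since $0\in\Sigma(u)$, the function $\dist(u,\Sigma(u))$ is a normal contraction of $u$. By Lemma~\ref{lem:k}, the last term of the formula equals $\int\dist(u,\Sigma(u))^2\D k$.

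Let $F\in\Sil(E)$ be represented by $(J,B)$. The function $\gamma u^{(n)}$ takes its values in $\Sigma(u)\cup\{-n,n\}$, and $J$ has first marginal $k$. Hence
$$F(u)\geq F(u^{(n)})\geq Q(u^{(n)})+\int\dist\big(u^{(n)},\Sigma(u)\cup\{-n,n\}\big)^2\D k.$$
As $u$ is finite $k$-a.e., Fatou's lemma gives the lower bound.

For the upper bound we may assume that the right-hand side is finite. Let $p(t)$ be the smallest point of $\Sigma(u)$ at minimal distance from $t\in\IR$. The function $p$ is monotone and hence Borel. Apply Proposition~\ref{prop:construct} with $g=u$ and $\pi=p\circ u$, where $\pi=0$ on $\{|u|=\infty\}$, and let $\varepsilon\to0$.

The statement for Dirichlet forms follows from (E5).
\end{proof}

\begin{example}
Let $\E(u)=\int_{-1}^1|u'|^2\D x+u(0)^2$ on $H_0^1(-1,1)$. This is the form without maximal Silverstein extension from \cite[Example~3.33]{Sch17}. Here $K=[-1,1]$, $\partial=\{-1,1\}$ and $k=\delta_0$. At $u\in H^1(-1,1)$ the infimum of all Silverstein extensions is
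$$\int_{-1}^1|u'|^2\D x+\min\big\{u(0)^2,\ (u(0)-u(1))^2,\ (u(0)-u(-1))^2\big\},$$
which is not a quadratic form.
\end{example}

\section{Uniqueness and maximal Silverstein extensions}\label{sec:max}

We now characterize Silverstein uniqueness and the existence of a maximal Silverstein extension. In the last subsection we turn to extensions of operators.

\subsection{Silverstein uniqueness}

\begin{theorem}[Uniqueness for energy forms]\label{thm:uniqueE}
For an energy form $E$ the following are equivalent.
\begin{itemize}
\item[(i)] $E$ is Silverstein unique.
\item[(ii)] $\partial=\emptyset$.
\item[(iii)] $1\in D(E)$.
\end{itemize}
If they fail, then $E$ has a Silverstein extension $F$ that is recurrent, i.e., $F(1)=0$.
\end{theorem}
\begin{proof}
The equivalence of (ii) and (iii) follows from the definition of $\partial$ and the inclusion $\cA_c\subseteq\cI$. Lemma~\ref{lem:k}(b) shows that (ii) implies (i).

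Suppose that $1\notin D(E)$. Define $F(f+c)=E(f)$ for $f\in D(E)$ and $c\in\IR$, and $F=\infty$ elsewhere. For a normal contraction $C$, the function $C(f+c)-C(c)$ is a normal contraction of $f$. So $F$ is Markovian.

Let $f_i+c_i\to w$ with $E(f_i)\leq a<\infty$. Passing to a subnet, we may assume $c_i\to c\in[-\infty,\infty]$. If $c$ were infinite, then $f_i/c_i\to-1$ and $E(f_i/c_i)\to0$, which contradicts $1\notin D(E)$. So $c$ is finite and $F(w)=E(w-c)\leq a$. Thus $F$ is a recurrent energy form. It extends $E$ and differs from $E$, and it lies in $\Sil(E)$ by Lemma~\ref{lem:k}(b).
\end{proof}

\begin{remark}
The implication (iii) $\Rightarrow$ (i) is \cite[Theorem~3.21]{Sch17}. The last assertion answers \cite[Question~6]{Sch17}. The form $F$ is an analytic version of the one-point extensions in \cite[Chapter~7]{CF12}.
\end{remark}

For Dirichlet forms the constants are in general not available. The next lemma replaces them.

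\begin{lemma}\label{lem:g}
If $u\in\cA$ does not vanish on $\partial$, then there is $g\in\cA$ with $0\leq g\leq|u|$, $\Sigma(g)\neq\{0\}$ and $\int\dist(g,\Sigma(g))^2\D k<\infty$.
\end{lemma}
\begin{proof}
We may assume $u\geq0$. Let $s=\max\Sigma(u)>0$. If $\Sigma(u)=[0,s]$, take $g=u\wedge s$; then the integrand is zero. Otherwise there are $0<a<b<s$ with $[a,b]\cap\Sigma(u)=\emptyset$, and we take $g=(u-a)_+\wedge(b-a)$. Then $\Sigma(g)=\{0,b-a\}$. The integrand is bounded and vanishes outside $\{a\leq u\leq b\}$, which is a compact subset of $U$.
\end{proof}

\begin{theorem}[Uniqueness for Dirichlet forms]\label{thm:uniqueD}
For a Dirichlet form $\E$ the following are equivalent.
\begin{itemize}
\item[(i)] $\E$ is Silverstein unique.
\item[(ii)] Every $u\in\cA\cap L^2(m)$ vanishes on $\partial$.
\item[(iii)] $(u-1)_+\in D(\E)$ for every bounded $u\in D(\E^{(M)})$.
\end{itemize}
\end{theorem}
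\begin{proof}
(ii) $\Leftrightarrow$ (iii): If $u\in\cA\cap L^2(m)$ vanishes on $\partial$, then $(u-1)_+\in\cA_c\cap L^2(m)\subseteq D(\E)$. Conversely, (iii) shows that $(tu-1)_+$ vanishes on $\partial$ for all $t\in\IR$, so $u$ vanishes there.

(ii) $\Rightarrow$ (i): By Lemma~\ref{lem:k}(b) and (E5), all bounded functions in the domain of a Silverstein extension lie in $D(\E)$.

(i) $\Rightarrow$ (ii): If (ii) fails, Lemma~\ref{lem:g} gives a function $g\in L^2(m)$ that does not vanish on $\partial$ and at which the infimum in Theorem~\ref{thm:inf} is finite. So $g$ lies in the domain of some Silverstein extension, but not in $D(\E)$.
\end{proof}

\subsection{Existence of a maximal Silverstein extension}

\begin{theorem}[Maximal Silverstein extensions]\label{thm:max}
For an energy form or a Dirichlet form the following are equivalent.
\begin{itemize}
\item[(i)] It has a maximal Silverstein extension.
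\item[(ii)] Any two of its Silverstein extensions have a common upper bound among the quadratic forms that extend it.
\item[(iii)] Its killing vanishes or it is Silverstein unique.
\end{itemize}
In this case the maximal Silverstein extension is the reflected form.
\end{theorem}
\begin{proof}
If the killing vanishes, then $\Er=Q$ is maximal by (E6). If the form is Silverstein unique, it equals its reflected form. So (iii) implies (i) and the last assertion. The implication (i) $\Rightarrow$ (ii) is trivial.

Suppose that (iii) fails. By Theorem~\ref{thm:uniqueE} or Theorem~\ref{thm:uniqueD} and by Lemma~\ref{lem:g}, there are $g\in\cA$ and $s\in\Sigma(g)\setminus\{0\}$ with $\int\dist(g,\Sigma(g))^2\D k<\infty$. In the Dirichlet case we can take $g\in L^2(m)$. Choose $\pi=p\circ g$ as in the proof of Theorem~\ref{thm:inf}, and a compact set $L\subseteq U$ with $k(L)>0$. Proposition~\ref{prop:construct} applies to both
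$$\pi_0=\pi1_{U\setminus L}\quad\text{and}\quad\pi_1=\pi_0+s1_L.$$
It yields $F_0,F_1\in\Sil(E)$ with $g\in D(F_0)\cap D(F_1)$ and
$$F_0(g,f)-F_1(g,f)=s\int_Lf\D k\quad\text{for all }f\in D(E).$$
The right-hand side is a nonzero $E$-continuous functional of $f$. In the Dirichlet case it is therefore also nonzero on the dense subspace $D(\E)$. By Lemma~\ref{lem:cross}, no quadratic form that extends the given form lies above both $F_0$ and $F_1$, respectively above both of their $L^2$-restrictions. So (ii) fails.
\end{proof}

\begin{example}[Schr\"odinger forms]
Let $0\leq V\in L^1_{\rm loc}(\IR^d)$ and
$$\E(u)=\int|\nabla u|^2\D x+\int Vu^2\D x,\qquad D(\E)=H^1(\IR^d)\cap L^2(V\D x).$$
The main part is the Dirichlet integral on $H^1(\IR^d)$, and the second integral is the killing part, see \cite[Section~2.1]{KLSSW23}. So $\E=\E^{\rm ref}$. By Theorem~\ref{thm:uniqueD}, $\E$ is Silverstein unique if and only if $\int V(u-1)_+^2\D x<\infty$ for all bounded $u\in H^1(\IR^d)$. For $d=1$ this always holds, since functions in $H^1(\IR)$ tend to zero at infinity.

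Let $d\geq2$ and $V(x)\to\infty$ as $|x|\to\infty$. Points have capacity zero, so there are $u_n\in C_c^\infty(\IR^d)$ with $0\leq u_n\leq2$ and $\|u_n\|_{H^1}\leq2^{-n}$ that equal $2$ on some ball. Translate them so far out that their supports are disjoint and $\int_{\{u_n=2\}}V\D x\geq1$. Then $u=\sum_nu_n$ violates the criterion. By Theorem~\ref{thm:max}, $\E$ has no maximal Silverstein extension.

The case $V(x)=|x|^2$ shows that Silverstein uniqueness follows neither from $\E=\E^{\rm ref}$, nor from essential self-adjointness, nor from completeness of the underlying space.
\end{example}

The representation also shows that the hypothesis of \cite[Theorem~3.58]{Sch17} is necessary for its conclusion.

\begin{corollary}
Let $(J,B)$ represent $F\in\Sil(E)$. The following are equivalent.
\begin{itemize}
\item[(i)] $F\sqsubseteq\Er$.
\item[(ii)] For each $\phi\in D(B)$ we have $\phi(\xi)=0$ for $J$-a.e.\ $(x,\xi)$.
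\item[(iii)] $F^{(k)}(f)\geq\Ek(f)$ for all $f\in D(E)$.
\end{itemize}
\end{corollary}
\begin{proof}
(iii) $\Rightarrow$ (i): This is \cite[Theorem~3.58]{Sch17}.

(i) $\Rightarrow$ (ii): Lemma~\ref{lem:cross} and \eqref{eq:green} give $\int f\otimes|\phi|\D J=0$ for all $f\in I_c$.

(ii) $\Rightarrow$ (iii): Let $f\in\cA_c$, and let $\psi\in I_F$ satisfy $\psi f=f$. By (E6), \eqref{eq:green} and property (P) of $Q$,
$$F(f)-F_\psi(f)=F(f^2,\psi)=Q(f^2,\psi)+\int f^2\D k\geq\Ek(f).$$
Take the limit along $I_F$ and use that $\cA_c$ is dense in $D(E)$.
\end{proof}

\subsection{Extensions of operators}

Let $S$ be a densely defined nonnegative symmetric operator on $L^2(m)$. As in \cite[Example~3.17]{Sch17}, we assume that for each $\varepsilon>0$ there is an increasing normal contraction $C_\varepsilon:\IR\to[-\varepsilon,1+\varepsilon]$, equal to the identity on $[0,1]$, which maps $D(S)$ into itself and does not increase $\as{S\psi,\psi}$. The inner product is now that of $L^2(m)$.

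The closure $\E$ of the form $\as{S\psi,\psi}$ is a Dirichlet form, and we put $E=\Ee$. Let ${\rm Ext}(S)_{\rm Sil}$ be the set of self-adjoint extensions of $S$ whose forms are Silverstein extensions of $\E$, ordered by their forms. Let $S^{\rm ref}$ be the operator of $\E^{\rm ref}$.

\begin{theorem}\label{theorem:op}\label{thm:operator}
Assume that for each $\psi\in D(S)$ there is $\varphi\in D(E)$ with $1_{\{\psi\neq0\}}\leq\varphi$. Then $S^{\rm ref}$ is the maximal element of ${\rm Ext}(S)_{\rm Sil}$.
\end{theorem}
\begin{proof}
In the language of \cite{Sch17}, the assumption says that $D(S)\subseteq D(E)_{\mathcal N}$ for a special nest $\mathcal N$. Under this assumption $S^{\rm ref}$ extends $S$ by the first part of \cite[Theorem~3.74]{Sch17}. The assumption also shows that each $\psi\in D(S)$ vanishes outside a compact subset of $U$.

\emph{Claim:} $\lim_{\varphi\in I_E}E(\varphi w,f)=Q(w,f)+\int wf\D k$ for all $w\in\cA$ and $f\in\cA_c$.

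\emph{Proof of the claim.} If $\varphi f=f$, then (E6) reads $E_\varphi(w,f)=E(\varphi w,f)-E(wf,\varphi)$. Choose $\varphi_0\in I_c$ with $\varphi_0f=f$ and take $w=\varphi_0$. For all large $\varphi$ we get $E(f,\varphi)=E(\varphi_0,f)-E_\varphi(\varphi_0,f)$, and this tends to $\Ek(\varphi_0,f)=\int f\D k$. Applying this to $wf$ in place of $f$ proves the claim.\qedc

Let $\widetilde\E$ be the form of an element of ${\rm Ext}(S)_{\rm Sil}$, and let $(J,B)$ represent its closure in $L^0(m)$. Fix a bounded nonnegative $u\in D(\widetilde\E)$. For $\psi\in D(S)$ and $\varphi\in I_E$ with $\varphi\psi=\psi$ we have $\|u-\varphi u\|_2\leq\|u-\psi\|_2$. As $D(S)$ is dense, $\varphi u\to u$ in $L^2(m)$ along $I_E$. Moreover, $\varphi u\in D(\E)$. So for bounded $\psi\in D(S)$ the claim gives
$$\widetilde\E(u,\psi)=\as{u,S\psi}=\lim_\varphi\as{\varphi u,S\psi}=\lim_\varphi E(\varphi u,\psi)=Q(u,\psi)+\int u\psi\D k.$$
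Let $\lambda\leq\|u\|_\infty k$ be the first marginal of the measure $\gamma u(\xi)\D J(x,\xi)$. Comparison with \eqref{eq:green} shows that $\int\psi\D\lambda=0$ for all bounded $\psi\in D(S)$.

For an arbitrary $\psi\in D(S)$ we apply this to $C_\varepsilon\circ\psi$. As $\varepsilon\to0$, these functions converge uniformly to $\psi_+\wedge1$, and they vanish outside a fixed compact subset of $U$. So $\int\psi_+\wedge1\D\lambda=0$. The same holds for $-\psi$, and therefore $\psi=0$ $\lambda$-a.e.

Since $D(S)$ is $E$-dense in $D(E)$ and $\int f^2\D\lambda\leq\|u\|_\infty E(f)$, all $f\in I_c$ vanish $\lambda$-a.e. Hence $\gamma u(\xi)=0$ holds $J$-a.e. By passing to $|u|$ we can drop the sign condition on $u$. Thus $\widetilde\E(u)\geq Q(u)+\int u^2\D k=\E^{\rm ref}(u)$ for all bounded $u\in D(\widetilde\E)$, which proves $\widetilde\E\sqsubseteq\E^{\rm ref}$.
\end{proof}

\begin{remark}
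In \cite[Theorem~3.74]{Sch17} the maximality is proved under the additional assumption that $D(S)\cap L^\infty(m)$ is a dense algebra which $S$ maps into $L^1(m)$. Whether this can be dropped is \cite[Question~8]{Sch17}. The following example shows that the remaining assumption cannot be dropped, even if there is no killing.
\end{remark}

\begin{example}
Let $X$ consist of three copies of $(0,\infty)$. Let $S\psi=-\psi''$ on the triples $\psi\in C_c^\infty([0,\infty))^3$ with $\psi(0)=0$ and $\psi'(0)\in\IR\cdot(1,-1,-1)$. Smooth cutoffs $C_\varepsilon$ preserve this domain. The form $\E$ is the Dirichlet integral on $(H_0^1)^3$, and its main part is the Dirichlet integral on $(H^1)^3$.

By Lemma~\ref{lem:cross}, each Silverstein extension $\widetilde\E$ satisfies
$$\widetilde\E(u,\psi)=\as{u,S\psi}-u(0)\cdot\psi'(0)\quad\text{for }u\in D(\widetilde\E),\ \psi\in D(S).$$
So its operator extends $S$ if and only if $u_1(0)=u_2(0)+u_3(0)$ on $D(\widetilde\E)$. This holds for the Dirichlet integral with boundary condition $u(0)\in\IR\cdot(1,1,0)$, and for the one with $u(0)\in\IR\cdot(1,0,1)$. The domain of a common upper bound in ${\rm Ext}(S)_{\rm Sil}$ would be a lattice. It would therefore contain a function with $u(0)=(1,0,0)$, which is impossible.
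\end{example}

\section{Some loose ends}

Two points are not settled here. Theorem~\ref{thm:closable} is our only result that needs $m$ to be $\sigma$-finite. For other localizable measures, Theorem~\ref{thm:rep} describes $\Sil(E)$, but the closability of $F_{J,B}$ remains a condition on the whole space.

\begin{question}
Is there a version of Theorem~\ref{thm:closable} for all localizable measures?
\end{question}

When there is no maximal Silverstein extension, one may still look for extensions that have no strictly larger one. If $F_{J,B}$ is closable, then so is $F_{J,B/2}$. Hence such an extension has $B=0$ on $D(B)$.

\begin{question}
Which data with $B=0$ on $D(B)$ yield Silverstein extensions that have no strictly larger one?
\end{question}

\end{document}
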